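\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionR*}{Assumption $R$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary Boltzmann equation in a small domain]
{A Short Proof of Existence and Regularity for the Stationary Boltzmann
Equation in a Small Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hsia, Kawagoe and Su solved the incoming boundary value problem for the
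stationary Boltzmann equation with hard potentials in a small, positively curved
domain, with weighted pointwise bounds on all first derivatives. We give a short,
self-contained proof of their theorem. It rests on one contraction argument and
uses no estimate for the kernel of the linearized collision operator. It also
shows that the interior sphere condition can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A steady state of a rarefied gas in a domain $\Omega\subset\R^3$ is a solution of
\[
v\cdot\nabla_xF=Q(F,F),\qquad (x,v)\in\Omega\times\R^3,
\]
where
\[
Q(F,G):=\int_{\R^3}\int_0^{2\pi}\!\!\int_0^{\frac\pi2}
[F(v')G(v_*')-F(v)G(v_*)]\,B(|v-v_*|,\theta)\,d\theta\,d\varphi\,dv_* .
\]
In this formula $v'=v+(u\cdot\omega)\omega$ and $v_*'=v_*-(u\cdot\omega)\omega$,
with $u=v_*-v$, and $\omega$ is the unit vector with polar angle $\theta$ and
azimuth $\varphi$ about the axis $u$. We prescribe $F$ on the incoming boundary
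$\Gamma^-:=\{(x,v)\in\partial\Omega\times\R^3\mid n(x)\cdot v<0\}$, where $n$ is
the outer unit normal.

Let $M:=\pi^{-3/2}e^{-|v|^2}$ and $\mu:=M^{1/2}$. In terms of the perturbation
$f$ given by $F=M+\mu f$, the problem reads
\begin{equation}\label{BVP}
\begin{cases}
v\cdot\nabla_xf=Lf+\Gamma(f,f)&\text{in }\Omega\times\R^3,\\
f=g&\text{on }\Gamma^-,
\end{cases}
\end{equation}
where
\[
\Gamma(f,h):=\mu^{-1}Q(\mu f,\mu h),\qquad Lf:=\Gamma(\mu,f)+\Gamma(f,\mu).
\]

Stationary solutions near $M$ were constructed by Guiraud \cite{Gui} in convex
domains, and by Esposito, Guo, Kim and Marra \cite{EGKM} in general domains with
diffuse reflection. In strictly convex domains, weighted bounds on first
derivatives were obtained in \cite{GKTT} for the time-dependent problem and in
\cite{CHK19,CK} for stationary problems. For incoming data, the Sobolev
regularity of the linearized equation was studied in \cite{CCHS,CCHKS,CHKS1}.
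Chen, Hsia, Kawagoe and Su \cite{CHKS} then solved the nonlinear problem
\eqref{BVP} in small domains, with pointwise bounds on $\nabla_xf$ and
$\nabla_vf$. Later Chen, Hsia and Kawagoe \cite{CHK25} treated domains of any
size by a longer argument, based on a Fredholm alternative. There the smallness
condition concerns another norm of the data, and its threshold depends on the
domain. The purpose of this article is to give a short proof of the theorem of
\cite{CHKS}.

We work in the setting of that paper. The cross section is
\begin{equation}\label{B}
B(|u|,\theta)=B_0|u|^\gamma\sin\theta\cos\theta,\qquad B_0>0,\quad 0\le\gamma\le1 .
\end{equation}
As usual we write $L=-\nu+K$, with the collision frequency
\[
\nu(v):=\pi B_0\int_{\R^3}|v-v_*|^\gamma M(v_*)\,dv_* .
\]
For $x\in\Omega$ and $v\ne0$, put
\begin{align*}
\tau=\tau_{x,v}&:=\inf\{s\ge0\mid x-sv\notin\Omega\},&
q(x,v)&:=x-\tau_{x,v}v,\\
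N(x,v)&:=-n(q(x,v))\cdot\frac v{|v|},&
w(x,v)&:=\frac{|v|}{1+|v|}N(x,v).
\end{align*}
The norms are
\begin{align*}
|f|_{\infty,\alpha}&:=\esssup_{\Omega\times\R^3}e^{\alpha|v|^2}|f|,\\
\|f\|_{\infty,\alpha}&:=|f|_{\infty,\alpha}+|w\nabla_xf|_{\infty,\alpha}
+|w\nabla_vf|_{\infty,\alpha},
\end{align*}
and $\hat L^\infty_\alpha$ consists of the
$f\in W^{1,1}_{\loc}(\Omega\times\R^3)$ with $\|f\|_{\infty,\alpha}<\infty$. Set
\[
Jg(x,v):=e^{-\nu(v)\tau_{x,v}}g(q(x,v),v),\qquad
S_\Omega\phi(x,v):=\int_0^{\tau_{x,v}}e^{-\nu(v)s}\phi(x-sv,v)\,ds .
\]
As in \cite{CHKS}, a solution of \eqref{BVP} is a function satisfying, almost
everywhere, the equation integrated along characteristics:
\begin{equation}\label{IE}
f=Jg+S_\Omega\big(Kf+\Gamma(f,f)\big).
\end{equation}

Our only hypothesis on the shape of the domain is the uniform circumscribed
sphere condition.

\begin{assumptionR*}
The domain $\Omega$ has $C^1$ boundary, and every $z\in\partial\Omega$ lies on
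the boundary of a closed ball of radius $R$ that contains $\overline\Omega$.
\end{assumptionR*}

We prove the following theorem.

\begin{theorem}\label{main}
Assume \eqref{B} and let $0\le\alpha<1/2$. There are $\delta,C>0$, depending only
on $\alpha$, $\gamma$ and $B_0$, with the following property. If $\Omega$
satisfies \textbf{Assumption $R$} and
\begin{equation}\label{small}
\max\{R,\ \|Jg\|_{\infty,\alpha}\}<\delta,
\end{equation}
then \eqref{BVP} has a solution $f\in\hat L^\infty_\alpha$ with
$\|f\|_{\infty,\alpha}\le C\|Jg\|_{\infty,\alpha}$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{CHKS}. That theorem takes
$0\le\alpha<(1-\rho)/2$ with some $\rho\in[0,1)$, and a $C^2$ domain of positive
Gaussian curvature with uniform circumscribed radius $R$ and uniform interior
radius $r$. It gives a solution in $\hat L^\infty_\alpha$ provided that
\[
\max\Big\{\diam(\Omega),\ (Rr)^{\frac12}\Big(1+\frac Rr\Big),\
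\|Jg\|_{\infty,\alpha}\Big\}<\delta .
\]
Since $(Rr)^{1/2}(1+R/r)=R\big(\sqrt{r/R}+\sqrt{R/r}\big)\ge2R$, this condition
implies \eqref{small}. Unlike it, \eqref{small} puts no upper bound on the
curvature of $\partial\Omega$.
\end{remark}

\begin{remark}
For $\alpha>0$ and $1\le p<3$, the space $\hat L^\infty_\alpha$ is contained in
$W^{1,p}(\Omega\times\R^3)$; see \cite[Proposition A.1]{CHKS}. We do not use this
inclusion.
\end{remark}

We now describe the proof. From here on, \eqref{B} and \textbf{Assumption $R$}
are in force, with $R\le1$ and $0\le\alpha<1/2$. The constants implied by
$\lesssim$ depend only on $\alpha$, $\gamma$ and $B_0$, and $\nabla$ is the full
gradient in $(x,v)$. We use the weights
\[
E(v):=e^{-\alpha|v|^2},\qquad m(v):=1+\frac1{|v|},\qquad
\lambda(x):=\sup_{|e|=1}\frac1{R\,N(x,e)}
\]
and two further norms,
\[
\|f\|_*:=\Big|\frac fm\Big|_{\infty,\alpha}
+\Big|\frac{\nabla f}{\lambda m}\Big|_{\infty,\alpha},\qquad
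\|\phi\|_Y:=\Big|\frac\phi\nu\Big|_{\infty,\alpha}
+\Big|\frac{\nabla\phi}{\nu\,(\lambda+w^{-1})}\Big|_{\infty,\alpha}.
\]
Let $Y$ be the space of $\phi\in W^{1,1}_{\loc}(\Omega\times\R^3)$ with
$\|\phi\|_Y<\infty$.

The norm $\|\cdot\|_*$ is weaker than $\|\cdot\|_{\infty,\alpha}$. The first
lemma says that transport is small in this weaker norm, and the second that the
weaker norm still controls $K$.

\begin{lemma}\label{lem:S}
If $\phi\in Y$, then $S_\Omega\phi\in\hat L^\infty_\alpha$, and
\[
\|S_\Omega\phi\|_{\infty,\alpha}\lesssim\|\phi\|_Y,\qquad
\|S_\Omega\phi\|_*\lesssim R\,\|\phi\|_Y .
\]
\end{lemma}

\begin{lemma}\label{lem:K}
If $f,h\in\hat L^\infty_\alpha$, then $Kf$ and $\Gamma(f,h)$ belong to $Y$, and
\[
\|Kf\|_Y\lesssim\|f\|_*,\qquad
\|\Gamma(f,h)\|_Y\lesssim\|f\|_{\infty,\alpha}\|h\|_{\infty,\alpha}.
\]
\end{lemma}

Thus $KS_\Omega$ has norm $O(R)$ on $Y$. We therefore take the source
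$\phi=Kf+\Gamma(f,f)$ as the unknown, and Banach's fixed point theorem applies
directly. This replaces the Neumann series and the outer nonlinear iteration of
\cite{CHKS}. Two more points shorten the argument. First, $K$ is a sum of pieces
of $\Gamma$ with one argument equal to $\mu$. One bilinear estimate therefore
covers $K$ and $\Gamma$, for both kinds of derivative, and the kernel of $K$
never appears. Second, the geometry reduces to one inequality for a quadratic
polynomial (Lemma \ref{lem:chord}).

Several ideas come from earlier work. The weight $\nu(\lambda+w^{-1})$ is modeled
on the bounds for $\nabla\Gamma$ in \cite[Section 4]{CHKS}, where
$\dist(x,\partial\Omega)^{-1/2}$ plays the role of $\lambda$. A source space with
such a weight is used in \cite{CHK25}. The spherical mean \eqref{newton}, and the
use of the integrability of $1/|v|$ to gain smallness, also appear in
\cite{CHKS}. Lemma \ref{lem:chord} takes the place of
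\cite[Propositions 2.2 and 2.3]{CHKS}; the latter goes back to
\cite[Lemma 5.12]{CCHS}. Integrating a velocity-averaged singularity along a
characteristic is the idea of the ``nonlocal to local'' estimates of
\cite{GKTT,CK}. Differentiating $\Gamma$ in $v$ at fixed relative velocity is a
standard device, used for instance by Guo \cite{Guo02}. No result of these papers
is needed below.

Section \ref{sec:pre} contains one velocity integral and one geometrical
estimate. Lemma \ref{lem:S} is proved in Section \ref{sec:lin}, and Lemma
\ref{lem:K} and Theorem \ref{main} in Section \ref{sec:non}.

\section{Preliminary estimates}\label{sec:pre}

\subsection{Estimates for the collision integral}

Let $\sigma\in\Sph$ have polar angle $2\theta$ and azimuth $\varphi$ about $u$.
The uniform probability measure on $\Sph$ is then
$d\sigma=\pi^{-1}\sin\theta\cos\theta\,d\theta\,d\varphi$, and
\begin{equation}\label{translates}
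v_*=v+u,\qquad v'=v+\frac{u+|u|\sigma}2,\qquad v_*'=v+\frac{u-|u|\sigma}2 .
\end{equation}
By \eqref{B}, the measure $B\,d\theta\,d\varphi\,dv_*$ becomes
\[
d\Pi:=\pi B_0|u|^\gamma\,d\sigma\,du ,
\]
which does not depend on $v$. We recall the energy identity
$|v'|^2+|v_*'|^2=|v|^2+|v_*|^2$.

We need the elementary bounds
\begin{equation}\label{nu}
(1+|v|)^\gamma\lesssim\nu(v)\lesssim(1+|v|)^\gamma,\qquad|\nabla\nu|\lesssim\nu .
\end{equation}
For the lower bound, integrate only over $\{|v_*|\ge1,\ v\cdot v_*\le0\}$, where
$|v-v_*|\ge(1+|v|)/2$. The other two follow from
$\nabla\nu=\pi B_0\int|v-v_*|^\gamma\nabla M(v_*)\,dv_*$ and
\begin{equation}\label{tri}
|v-v_*|^\gamma\le(1+|v|)^\gamma(1+|v_*|).
\end{equation}
In particular, $\nu\gtrsim1$ and $\nu/|v|\lesssim m$.

\begin{lemma}\label{lem:vel}
For every $v\in\R^3$,
\[
\int e^{-|v_*|^2/4}\big(m(v')m(v_*')+m(v_*)\big)\,d\Pi\lesssim\nu(v).
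\]
\end{lemma}

\begin{proof}
For $a\in\R^3$ and $b>0$ we have Newton's formula
\begin{equation}\label{newton}
\int_{\Sph}\frac{d\sigma}{|a\pm b\sigma|}
=\frac12\int_{-1}^1\frac{dt}{\sqrt{|a|^2+b^2+2|a|bt}}=\frac1{\max\{|a|,b\}} .
\end{equation}
Take $a=(v+v_*)/2$ and $b=|v-v_*|/2$, so that $|a|+b\ge|v_*|$. Then
\eqref{newton} shows that the $\sigma$-averages of $1/|v'|$ and $1/|v_*'|$ are at
most $2/|v_*|$. The energy identity gives $|v'|+|v_*'|\ge|v_*|$, whence
\[
m(v')m(v_*')
=1+\Big(1+\frac1{|v'|+|v_*'|}\Big)\Big(\frac1{|v'|}+\frac1{|v_*'|}\Big)
\le1+m(v_*)\Big(\frac1{|v'|}+\frac1{|v_*'|}\Big).
\]
So the $\sigma$-average of $m(v')m(v_*')+m(v_*)$ is at most $5m(v_*)^2$. By
\eqref{tri}, the integral in the lemma is bounded by a constant times
\[
(1+|v|)^\gamma\int_{\R^3}(1+|v_*|)\,m(v_*)^2e^{-|v_*|^2/4}\,dv_* .
\]
The last integral is finite, because $|v_*|^{-2}$ is locally integrable in
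$\R^3$. Now use \eqref{nu}.
\end{proof}

\subsection{A geometrical estimate}

\begin{lemma}\label{lem:chord}
For all $x\in\Omega$ and $v\ne0$ we have $N(x,v)>0$ and
\[
\int_0^{\tau_{x,v}}\lambda(x-sv)\,ds\le\frac\pi{|v|}.
\]
\end{lemma}

\begin{proof}
Fix $y\in\Omega$ and a unit vector $e$, and let $z=q(y,e)$. The circumscribed
ball at $z$ is tangent to $\partial\Omega$, so its center is $c=z-Rn(z)$. The
polynomial $p(\xi):=R^2-|\xi-c|^2$ is nonnegative on $\overline\Omega$ and
positive in $\Omega$. Since $y=z+te$ with $t=\tau_{y,e}>0$,
\[
0<p(y)=t\big(2RN(y,e)-t\big)\le R^2N(y,e)^2 .
\]
In particular $N(y,e)>0$.

Suppose now that $y=x-s_0v$ with $0<s_0<\tau=\tau_{x,v}$. The function
\[
s\mapsto p(x-sv)-|v|^2s(\tau-s)
\]
is affine, and it is nonnegative at $s=0$ and at $s=\tau$. Hence it is
nonnegative at $s_0$, and $R^2N(y,e)^2\ge p(y)\ge|v|^2s_0(\tau-s_0)$. As $e$ was
arbitrary,
\[
\lambda(x-s_0v)\le\frac1{|v|\sqrt{s_0(\tau-s_0)}} .
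\]
The integral of the right-hand side over $0<s_0<\tau$ is $\pi/|v|$.
\end{proof}

Since $N>0$, each backward ray crosses $\partial\Omega$ transversally at its
first exit. By the implicit function theorem, $\tau$ is $C^1$ on
$\Omega\times(\R^3\setminus\{0\})$, with $\nabla_x\tau=n(q)/(n(q)\cdot v)$ and
$\nabla_v\tau=-\tau\nabla_x\tau$. Thus
\begin{equation}\label{dtau}
|\nabla\tau|\le\frac{1+\tau}{|v|N}.
\end{equation}
It also follows that $N$ is continuous on $\Omega\times\Sph$, so $\lambda$ is
finite and continuous in $\Omega$. The definitions and $N\le1$ give
\begin{equation}\label{weights}
1\le\frac1w=\frac mN\le R\lambda m,\qquad\lambda\ge\frac1R\ge1,\qquad
\|f\|_*\le\|f\|_{\infty,\alpha}.
\end{equation}
All our weights are therefore locally integrable on $\Omega\times\R^3$. A Cauchy
sequence in $Y$ then converges in $W^{1,1}_{\loc}$, and $Y$ is a Banach space.

\begin{remark}
The space $\hat L^\infty_\alpha$ is unchanged if the derivatives are taken only
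on $\{v\ne0\}$. Indeed, its elements are bounded, $1/w$ is locally integrable,
and $\{|v|<\varepsilon\}$ can be cut off by a function whose gradient has norm
$O(\varepsilon^2)$ in $L^1(\R^3)$.
\end{remark}

We shall use the following consequence of Fubini's theorem. If
$\psi_t\in W^{1,1}_{\loc}$ depends measurably on a parameter $t$, and
$\int(|\psi_t|+|\nabla\psi_t|)\,dt$ is locally integrable, then $\int\psi_t\,dt$
lies in $W^{1,1}_{\loc}$ and has gradient $\int\nabla\psi_t\,dt$.

\section{Regularity for the linear transport problem}\label{sec:lin}

\begin{proof}[Proof of Lemma \ref{lem:S}]
We may assume $\|\phi\|_Y=1$. The weight $w$ is constant along characteristics.
So, for almost every $(x,v)$ and almost every $s\in(0,\tau)$,
\begin{equation}\label{phi}
|\phi(x-sv,v)|\le\nu E,\qquad
|(\nabla\phi)(x-sv,v)|\le\nu E\big(\lambda(x-sv)+w(x,v)^{-1}\big).
\end{equation}
The first bound and $|v|\tau\le2R$ give
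\begin{equation}\label{S0}
|S_\Omega\phi|\le E\min\{1,\nu\tau\}\lesssim E\min\{1,Rm\}.
\end{equation}
We claim that
\begin{equation}\label{S1}
|\nabla S_\Omega\phi|\lesssim E/w .
\end{equation}
Since $1/w\le R\lambda m$, both estimates of the lemma follow from \eqref{S0} and
\eqref{S1}.

To prove \eqref{S1} without taking boundary values of $\phi$, we cut off the end
of the characteristic. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on
$(-\infty,1/2]$ and $\chi=0$ in a neighborhood of $[1,\infty)$. For $s>0$ put
\[
\psi_s(x,v):=\chi(s/\tau_{x,v})\,e^{-\nu(v)s}\phi(x-sv,v),
\]
understood as $0$ when $s\ge\tau_{x,v}$. The first factor equals $1$ near
$\{v=0\}$, because $\tau_{x,v}\ge\dist(x,\partial\Omega)/|v|$. Hence it is $C^1$
on $\Omega\times\R^3$. On its support, $x-sv\in\Omega$. Therefore
$\psi_s\in W^{1,1}_{\loc}(\Omega\times\R^3)$, and for $s<\tau$,
\[
|\nabla\psi_s|\le e^{-\nu s}\Big((1+s)|\nabla\phi|+s|\nabla\nu|\,|\phi|
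+|\chi'(s/\tau)|\frac{s|\nabla\tau|}{\tau^2}|\phi|\Big),
\]
where $\phi$ and $\nabla\phi$ are evaluated at $(x-sv,v)$.

By \eqref{nu} we have $(1+s+s|\nabla\nu|)e^{-\nu s}\lesssim e^{-\nu s/2}$. Where
$\chi'(s/\tau)\ne0$ we have $s\le\tau\le2s$, and so $(1+\tau)e^{-\nu s}\lesssim1$.
With \eqref{dtau}, \eqref{phi} and $w\le1$, this yields
\[
|\nabla\psi_s|\lesssim\nu E\Big(\lambda(x-sv)+\frac{e^{-\nu s/2}}w
+\frac{|\chi'(s/\tau)|}{\tau\,|v|N}\Big).
\]
We integrate over $0<s<\tau$, using Lemma \ref{lem:chord},
$\int_0^1|\chi'|=1$ and $\nu/|v|\lesssim m$:
\[
\int_0^\infty|\nabla\psi_s|\,ds
\lesssim E\Big(\frac{\pi\nu}{|v|}+\frac2w+\frac\nu{|v|N}\Big)\lesssim\frac Ew .
\]
Thus $\int_0^\infty\psi_s\,ds$ satisfies the bound \eqref{S1}, with a constant
independent of $\chi$.

Finally let $\chi$ tend to $1$ pointwise on $(-\infty,1)$. By dominated
convergence, $\int_0^\infty\psi_s\,ds\to S_\Omega\phi$ in $L^1_{\loc}$. The
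gradients, multiplied by $w/E$, are bounded in $L^\infty$ and so converge
weakly-$*$ along a subsequence. Since $E/w$ is locally integrable, we conclude
that $S_\Omega\phi\in W^{1,1}_{\loc}$ and that \eqref{S1} holds.
\end{proof}

\section{Regularity for the nonlinear problem}\label{sec:non}

The energy identity gives $\mu(v')\mu(v_*')=\mu(v)\mu(v_*)$. Hence
$\Gamma=\Gamma_{\gain}-\Gamma_{\loss}$, where
\begin{align*}
\Gamma_{\gain}(f,h)(x,v)&:=\int\mu(v_*)f(x,v')h(x,v_*')\,d\Pi,\\
\Gamma_{\loss}(f,h)(x,v)&:=\int\mu(v_*)f(x,v)h(x,v_*)\,d\Pi .
\end{align*}
Since $\Gamma_{\loss}(f,\mu)=\nu f$, we have
\begin{equation}\label{Kformula}
Kf=\Gamma_{\gain}(f,\mu)+\Gamma_{\gain}(\mu,f)-\Gamma_{\loss}(\mu,f).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:K}]
We first show that, for $f,h\in\hat L^\infty_\alpha$,
\begin{equation}\label{bilinear}
\|\Gamma_{\gain}(f,h)\|_Y\lesssim\|f\|_*\|h\|_*,\qquad
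\|\Gamma_{\loss}(f,h)\|_Y\lesssim\|f\|_{\infty,\alpha}\|h\|_* .
\end{equation}
Fix $(u,\sigma)$, and let $\psi_{\gain}$ and $\psi_{\loss}$ be the two integrands,
regarded as functions of $(x,v)$. By \eqref{translates}, each is a product of
three translates of bounded $W^{1,1}_{\loc}$ functions. The product rule therefore
applies, in the same way for $\nabla_x$ and for $\nabla_v$. We have
\[
\mu+|\nabla\mu|\lesssim e^{-|v|^2/4},\qquad
E(v')E(v_*')=E(v)E(v_*)\le E(v),\qquad\lambda\ge1 .
\]
Hence, by the definitions of the norms,
\begin{align*}
|\psi_{\gain}|+\frac{|\nabla\psi_{\gain}|}{\lambda(x)}
&\lesssim\|f\|_*\|h\|_*\,E(v)\,e^{-|v_*|^2/4}\,m(v')m(v_*'),\\
|\psi_{\loss}|+\frac{|\nabla\psi_{\loss}|}{\lambda(x)+w(x,v)^{-1}}
&\lesssim\|f\|_{\infty,\alpha}\|h\|_*\,E(v)\,e^{-|v_*|^2/4}\,m(v_*).
\end{align*}
The denominators do not depend on $(u,\sigma)$, and $d\Pi$ does not depend on
$(x,v)$. Integrating against $d\Pi$ and applying Lemma \ref{lem:vel}, we find that
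both terms belong to $Y$ and satisfy \eqref{bilinear}.

The bound for $\Gamma$ follows from \eqref{bilinear} and \eqref{weights}. Since
$\alpha<1/2$ and $w\le1$, we have $\|\mu\|_*\le\|\mu\|_{\infty,\alpha}\lesssim1$.
The bound for $K$ then follows from \eqref{Kformula} and \eqref{bilinear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{lem:S} and \ref{lem:K} and by \eqref{weights}, there is $C_0\ge1$,
depending only on $\alpha$, $\gamma$ and $B_0$, such that for $R\le1$,
\begin{align*}
\|S_\Omega\phi\|_{\infty,\alpha}&\le C_0\|\phi\|_Y,&
\|KS_\Omega\phi\|_Y&\le C_0R\|\phi\|_Y,\\
\|Kf\|_Y&\le C_0\|f\|_{\infty,\alpha},&
\|\Gamma(f,h)\|_Y&\le C_0\|f\|_{\infty,\alpha}\|h\|_{\infty,\alpha}.
\end{align*}
Take $\delta:=1/(22C_0^4)$, assume \eqref{small}, and write
$\eta:=\|Jg\|_{\infty,\alpha}$. On the closed ball
$\mathcal B:=\{\phi\in Y\mid\|\phi\|_Y\le4C_0\eta\}$ define
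\[
f_\phi:=Jg+S_\Omega\phi,\qquad T\phi:=Kf_\phi+\Gamma(f_\phi,f_\phi).
\]
For $\phi\in\mathcal B$ we have $\|f_\phi\|_{\infty,\alpha}\le5C_0^2\eta$. For
$\phi,\psi\in\mathcal B$,
\[
T\phi-T\psi=KS_\Omega(\phi-\psi)+\Gamma\big(S_\Omega(\phi-\psi),f_\phi\big)
+\Gamma\big(f_\psi,S_\Omega(\phi-\psi)\big),
\]
and therefore
\[
\|T\phi-T\psi\|_Y\le\big(C_0R+10C_0^4\eta\big)\|\phi-\psi\|_Y
\le\tfrac12\|\phi-\psi\|_Y .
\]
Moreover $\|T0\|_Y\le C_0\eta+C_0\eta^2\le2C_0\eta$. So $T$ is a contraction of
$\mathcal B$ into itself, and it has a fixed point $\phi$.

The function $f:=f_\phi\in\hat L^\infty_\alpha$ satisfies $f=Jg+S_\Omega\phi$ and
$\phi=Kf+\Gamma(f,f)$, which is \eqref{IE}. Along almost every characteristic it
is thus absolutely continuous, solves $v\cdot\nabla_xf=Lf+\Gamma(f,f)$, and takes
the value $g$ at the incoming endpoint. Finally,
$\|f\|_{\infty,\alpha}\le5C_0^2\|Jg\|_{\infty,\alpha}$.
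\end{proof}

\begin{thebibliography}{99}

\bibitem{CK}
H.~Chen and C.~Kim,
\emph{Regularity of stationary Boltzmann equation in convex domains},
Arch. Ration. Mech. Anal. 244 (2022); arXiv:2006.09279.

\bibitem{CCHKS}
I-K.~Chen, P.-H.~Chuang, C.-H.~Hsia, D.~Kawagoe and J.-K.~Su,
\emph{On the existence of $H^1$ solutions for stationary linearized Boltzmann
equations in a small convex domain}, arXiv:2304.08800.

\bibitem{CCHS}
I-K.~Chen, P.-H.~Chuang, C.-H.~Hsia and J.-K.~Su,
\emph{A revisit of the velocity averaging lemma: on the regularity of stationary
Boltzmann equation in a bounded convex domain},
J. Stat. Phys. 189 (2022), Paper No.~17.

\bibitem{CHK19}
I-K.~Chen, C.-H.~Hsia and D.~Kawagoe,
\emph{Regularity for diffuse reflection boundary problem to the stationary
linearized Boltzmann equation in a convex domain},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019); arXiv:1803.03985.

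\bibitem{CHK25}
I-K.~Chen, C.-H.~Hsia and D.~Kawagoe,
\emph{On the existence and regularity of weakly nonlinear stationary Boltzmann
equations: a Fredholm alternative approach}, arXiv:2501.02419.

\bibitem{CHKS1}
I-K.~Chen, C.-H.~Hsia, D.~Kawagoe and J.-K.~Su,
\emph{Geometric effects on $W^{1,p}$ regularity of the stationary linearized
Boltzmann equation}, arXiv:2311.12387.

\bibitem{CHKS}
I-K.~Chen, C.-H.~Hsia, D.~Kawagoe and J.-K.~Su,
\emph{On the existence and regularity for stationary Boltzmann equation in a
small domain}, arXiv:2403.10016.

\bibitem{EGKM}
R.~Esposito, Y.~Guo, C.~Kim and R.~Marra,
\emph{Non-isothermal boundary in the Boltzmann theory and Fourier law},
Comm. Math. Phys. 323 (2013), 177--239.

\bibitem{Gui}
J.-P.~Guiraud,
\emph{Probl\`eme aux limites int\'erieur pour l'\'equation de Boltzmann en
r\'egime stationnaire, faiblement non lin\'eaire},
J. M\'ecanique 11 (1972), 183--231.

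\bibitem{Guo02}
Y.~Guo,
\emph{The Vlasov--Poisson--Boltzmann system near Maxwellians},
Comm. Pure Appl. Math. 55 (2002), 1104--1135.

\bibitem{GKTT}
Y.~Guo, C.~Kim, D.~Tonon and A.~Trescases,
\emph{Regularity of the Boltzmann equation in convex domains},
Invent. Math. 207 (2017), 115--290.

\end{thebibliography}

\end{document}
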